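\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pP}{p_{\mathbb P}}
\newcommand{\cs}{\operatorname{cs}}

\begin{document}
\begin{center}
{\large\bf Distinct Multinomial Coefficients and Products of Factorials,\\ and a Conjecture of Craven}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Different partitions of $n$ can give the same multinomial coefficient. Andrews, Knopfmacher and Zimmermann raised the problem of estimating the number $M(n)$ of distinct multinomial coefficients with upper entry $n$, and the number $M_k(n)$ of those with $k$ lower entries. We prove that $\log M(n)$ has order $\sqrt{n/\log n}$, and we obtain the corresponding result for the Jordan--P\'olya numbers.

For $M_k(n)$ we find a threshold at $k=\exp\bigl((\sqrt2+o(1))\sqrt{\log n\log\log n}\bigr)$. Below it, almost every partition of $n$ into at most $k$ parts is determined by its multinomial coefficient, so $M_k(n)$ is asymptotic to the number $p_k(n)$ of such partitions. Above it, and up to $k=n^{1/4}$, we have $M_k(n)=o(p_k(n))$. In particular, $M_k(n)/p_k(n)$ is bounded away from zero for each $k$, as the three authors conjectured. The main tool is a prime-divisor argument of Cao, Kitaev and Wu, which we extend to an unbounded number of factorials. Finally, we find the logarithmic asymptotics of the number of distinct conjugacy class sizes of $S_n$, proving a conjecture of Craven for symmetric groups.

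\section{Introduction}

A \emph{partition} of $n$ is a multiset $\lambda$ of positive integers, its \emph{parts}, with sum $n$. Let $p(n)$ count all partitions of $n$, let $p_k(n)$ count those with at most $k$ parts, and let $\pP(n)$ count those whose parts are prime. For a partition or a vector $\lambda$, write $\lambda!=\prod_i\lambda_i!$. The \emph{multinomial coefficient} of $\lambda$ is $n!/\lambda!$. Let $M(n)$ be the number of distinct values of $n!/\lambda!$, and let $M_k(n)$ be the number of values taken when $\lambda$ has at most $k$ parts. For example, $3!\,2!\,2!=4!\,1!\,1!\,1!$ is the only coincidence for $n=7$, so $M(7)=14$ while $p(7)=15$.

Andrews, Knopfmacher and Zimmermann \cite{AKZ} proved that $\pP(n)/M(n)$ and $M(n)/p(n)$ both tend to zero. These bounds are far apart, since $\log p(n)\sim\pi\sqrt{2n/3}$, whereas Hardy and Ramanujan \cite{HR} showed that
\begin{equation}\label{eq:HR}
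\log\pP(n)\sim\frac{2\pi}{\sqrt3}\sqrt{\frac n{\log n}}.
\end{equation}
The orders of magnitude of $M(n)$ and $M_k(n)$ are left open in \cite[Section 8]{AKZ}. Conjectures 14 and 15 there predict that $\log M(n)$ has order $\sqrt n$. Conjecture 16 concerns $C_k=\inf_nM_k(n)/p_k(n)$, and predicts that $C_k>0$ for every $k$.

A product of factorials is called a \emph{Jordan--P\'olya number}. Let $J(x)$ count those not exceeding $x$. De Koninck, Doyon, Razafindrasoanaivolala and Verreault \cite{DDRV} proved that
\[
(2-o(1))\frac{\sqrt{\log x}}{\log\log x}\le\log J(x)\le(4+o(1))\frac{\sqrt{\log x}\,\log\log\log x}{\log\log x}.
\]
As $M(n)\le J(n!)$, their result gives $\log M(n)=O(\sqrt{n/\log n}\,\log\log n)$, which is already enough to refute Conjectures 14 and 15. It does not determine the order of $\log M(n)$ or of $\log J(x)$. We know of no better bounds, and of no earlier proof that $C_k>0$ for all $k$.

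We determine both orders, and we locate the value of $k$ at which coincidences become typical. Throughout, put
\[
L=\exp\sqrt{\log n\log\log n}.
\]
Table~\ref{tab} lists our results. Here $\varepsilon>0$ is fixed, and $\cs(n)$ is the number of distinct conjugacy class sizes of $S_n$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|}
\hline
\textbf{Result}&\textbf{Ref.}\\\hline
$M_k(n)\sim p_k(n)$ for $k\le L^{\sqrt2-\varepsilon}$&Theorem~\ref{thm:below}\\\hline
$M_k(n)=o(p_k(n))$ for $L^{\sqrt2+\varepsilon}\le k\le n^{1/4}$&Theorem~\ref{thm:above}\\\hline
$\log M(n)\asymp\sqrt{n/\log n}$&Theorem~\ref{thm:M}\\\hline
$\log J(x)\asymp\sqrt{\log x}/\log\log x$&Theorem~\ref{thm:J}\\\hline
$\log\cs(n)\sim(2\pi/\sqrt3)\sqrt{n/\log n}$&Theorem~\ref{thm:cs}\\\hline
\end{tabular}
\caption{Numbers of distinct values.}\label{tab}
\end{table}

The first row implies that $C_k>0$. The last row proves, for symmetric groups, Craven's conjecture \cite[Conjecture 3.4]{Craven} that the average multiplicity of a class size tends to infinity with the order of the group. We do not obtain an asymptotic formula for $\log M(n)$: our two constants differ by a factor $\sqrt6$. Nor do we study the monotonicity of $C_k$ in $k$.

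The proof of the first row follows an idea that Cao, Kitaev and Wu \cite[Section 3]{CKW} used to separate Wilf classes. They cancel an equation between ratios of factorials down to an equation between blocks of consecutive terms, and then exhibit a prime dividing only one side. For long blocks, it is a prime in a short interval. For short blocks, it is a large prime factor of a product of consecutive integers. We use the same two sources of primes, in forms valid for almost all blocks. Near the threshold no single prime is guaranteed to work, and we finish by weighing all the prime factors together.

The scale $L^{\sqrt2}$ is familiar from Pomerance's theorem \cite{Pom} on when independent random integers up to $n$ become multiplicatively dependent; see \cite{CGPT,BBM} for the sharp form of the problem for square products. Our use of smooth numbers above the threshold is modelled on that work. Below the threshold there is a further difficulty, since a competing partition may move each part by an arbitrary amount.

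Section~\ref{S2} shows that coincidences are abundant when there are many parts. Section~\ref{S3} shows that they are rare when there are few. Section~\ref{S4} treats class sizes. We write $v_p$ for the $p$-adic valuation and $p^+$ for the prime following $p$.

\section{Coincidences among multinomial coefficients}\label{S2}

We first allow any number of parts. As observed in \cite{AKZ}, a multiset of primes $\lambda$ is determined by $\lambda!$: its largest part is the largest prime divisor of $\lambda!$, and one can remove that part and repeat. This supplies our lower bounds.

For the upper bounds, we encode a product of factorials $N$ by the differences
\[
D_p(N)=v_p(N)-v_{p^+}(N),
\]
as Hardy and Ramanujan \cite{HR} did for integers with nonincreasing exponents. For a parameter $y\ge2$, define
\[
W(s)=\log\Bigl(1+\frac{s^2}{\pi^2y^2}\Bigr),\qquad \omega(N)=\sum_pW(p)D_p(N).
\]
Both $D_p$ and $\omega$ turn products into sums.

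\begin{lem}\label{lem:weight}
For every integer $b\ge2$, all the numbers $D_p(b!)$ are nonnegative, and
\[
\omega(b!)\le\min\Bigl\{\frac by,\frac{b^2}{y^2}\Bigr\}+\frac{b\log^2b}{y^2}.
\]
\end{lem}

\begin{proof}
By Legendre's formula, $v_p(b!)$ counts the pairs $(e,j)$ of positive integers with $p\le(b/j)^{1/e}$. Hence each pair with $(b/j)^{1/e}\ge2$ contributes $1$ to exactly one $D_p(b!)$, namely the one where $p$ is the largest prime not exceeding $(b/j)^{1/e}$. Since $W$ is increasing,
\[
\omega(b!)\le\sum_{j2^e\le b}W\bigl((b/j)^{1/e}\bigr).
\]
Put $t=b/y$. By Euler's product for $\sinh$, the terms with $e=1$ add up to at most
\[
\sum_{j\ge1}\log\Bigl(1+\frac{t^2}{\pi^2j^2}\Bigr)=\log\frac{\sinh t}t\le\min\{t,t^2\}.
\]
Terms with $e\ge2$ occur only if $b\ge4$, and each is at most $b/(j\pi^2y^2)$. Their sum is at most $b(1+\log b)(\log_2b)/(\pi^2y^2)\le b\log^2b/y^2$.
\end{proof}

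\begin{lem}\label{lem:count}
As $y\to\infty$, uniformly in $T$, the number of products of factorials $N$ with $\omega(N)\le T$ is at most $\exp\bigl(T+(\pi^2+o(1))y/\log y\bigr)$.
\end{lem}

\begin{proof}
The nonnegative integers $D_p(N)$ determine $N$. So the number in question is at most
\[
e^T\sum_Ne^{-\omega(N)}\le e^T\prod_p\frac1{1-e^{-W(p)}}=e^T\prod_p\Bigl(1+\frac{\pi^2y^2}{p^2}\Bigr).
\]
Let $\Pi(u)$ be the number of primes up to $u$. By partial summation, the logarithm of the last product is
\[
\int_0^\infty\Pi(sy)\,\frac{2\pi^2}{s(s^2+\pi^2)}\,ds .
\]
The range $s\le y^{-1/2}$ contributes at most $2\sqrt y$. On the remaining range, $\Pi(sy)\ll sy/\log y$. By the prime number theorem and dominated convergence, the integral is asymptotic to
\[
\frac y{\log y}\int_0^\infty\frac{2\pi^2}{s^2+\pi^2}\,ds=\frac{\pi^2y}{\log y}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:M}
As $n\to\infty$,
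\[
\Bigl(\frac{2\pi}{\sqrt3}-o(1)\Bigr)\sqrt{\frac n{\log n}}\le\log M(n)\le\bigl(2\sqrt2\,\pi+o(1)\bigr)\sqrt{\frac n{\log n}}.
\]
\end{thm}

\begin{proof}
The lower bound follows from $M(n)\ge\pP(n)$ and \eqref{eq:HR}. For the upper bound, take $y=\pi^{-1}\sqrt{(n\log n)/2}$. Lemma~\ref{lem:weight} gives $\omega(\lambda!)\le(1+o(1))n/y$ for every partition $\lambda$ of $n$. Now apply Lemma~\ref{lem:count}. Both $n/y$ and $\pi^2y/\log y$ are asymptotic to $\pi\sqrt{2n/\log n}$.
\end{proof}

\begin{thm}\label{thm:J}
As $x\to\infty$,
\[
\bigl(2\pi\sqrt{2/3}-o(1)\bigr)\frac{\sqrt{\log x}}{\log\log x}\le\log J(x)\le(4\pi+o(1))\frac{\sqrt{\log x}}{\log\log x}.
\]
\end{thm}

\begin{proof}
Take $y=\pi^{-1}\sqrt{\log x}$. Let $b\ge2$ and $b!\le x$, so that $\log b\ll\log y$. We claim that, uniformly in $b$,
\[
\omega(b!)\le(1+o(1))\frac{\log b!}{y\log y}.
\]
The last term in Lemma~\ref{lem:weight} is negligible compared with the right-hand side. If $b\ge y/\log^2y$, then $\log b!\ge(1-o(1))b\log y$, and we use the bound $b/y$. Otherwise $b^2/y^2\le b/(y\log^2y)$ is negligible too. This proves the claim. Thus $\omega(N)\le(1+o(1))\log x/(y\log y)$ for each product of factorials $N\le x$, and Lemma~\ref{lem:count} gives the upper bound.

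For the lower bound, fix $0<\delta<1/2$ and put $n=\lfloor\log x/((\frac12+\delta)\log\log x)\rfloor$. From each partition of $n$ into primes, delete the parts exceeding $n^{1/2+\delta}$. There are at most $n^{1/2-\delta}$ such parts, so at least $\pP(n)(n+1)^{-n^{1/2-\delta}}$ different multisets $\lambda$ remain. Their products $\lambda!$ are distinct and at most $n^{(1/2+\delta)n}\le x$. Apply \eqref{eq:HR} and let $\delta\to0$.
\end{proof}

We now restrict the number of parts. From here to the end of Section~\ref{S3}, let $a=(a_1,\dots,a_k)$ be chosen uniformly from the
\[
K=\binom{n+k-1}{k-1}
\]
vectors of nonnegative integers with sum $n$, and put $m=\lceil4n\log n/k\rceil$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, uniformly for $k$ in the range considered. Part (a) below is due to Erd\H os and Lehner \cite{EL}.

\begin{lem}\label{lem:model}
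Let $3\le k\le n^{1/4}$, with $n$ large.
\begin{enumerate}
\item[(a)] We have $p_k(n)\sim K/k!$. Hence, if the partition formed by the nonzero entries of $a$ has a property with high probability, then all but $o(p_k(n))$ partitions of $n$ into at most $k$ parts have it.
\item[(b)] If $r<k$, then $r$ given coordinates of $a$ take $r$ given values with probability at most $(k/n)^r\le(5\log n/m)^r$. For $r=k$, the same holds with an extra factor $n$.
\item[(c)] The probability that $\max_ia_i>m$ is at most $k/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Each partition comes from at most $k!$ vectors. Padding a partition with zeros and adding $k,k-1,\dots,1$ to its entries in decreasing order produces $k$ distinct positive integers. Therefore
\[
K\le k!\,p_k(n)\le\binom{n+k(k+1)/2-1}{k-1}\le K(1+k^2/n)^k,
\]
which gives (a). For $r<k$, the probability in (b) is at most
\[
\frac1K\binom{n+k-r-1}{k-r-1}=\prod_{i=1}^r\frac{k-i}{n+k-i}\le(k/n)^r.
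\]
For $r=k$, use the bound for $k-1$ coordinates. Finally, if $m\le n$, then $a_1\ge m$ has probability $\prod_{i=1}^{k-1}(1-m/(n+i))\le1/n$. This gives (c).
\end{proof}

An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. Let $\Psi(X,y)$ count the $y$-smooth positive integers up to $X$.

\begin{lem}[\cite{CEP}]\label{lem:CEP}
Put $u=\log X/\log y$. As $u\to\infty$, uniformly for $y\ge\log^2X$, we have $\Psi(X,y)=Xu^{-(1+o(1))u}$.
\end{lem}

For fixed $c>0$, it follows that $\Psi(X,L^c)/X=L^{-1/(2c)+o(1)}$ when $X=n^{1+o(1)}$, and that $\Psi(X,L^c)/X\ge L^{-1/(2c)-o(1)}$ when $\sqrt n\le X\le n$.

\begin{thm}\label{thm:above}
Fix $\varepsilon>0$. Uniformly for $L^{\sqrt2+\varepsilon}\le k\le n^{1/4}$, we have $M_k(n)=o(p_k(n))$.
\end{thm}

\begin{proof}
Put $y=L^{1/\sqrt2}$ and $\sigma=\lceil y\log^2n\rceil$, and let $\mathcal S$ be the set of even $y$-smooth positive integers. Call an entry $a_i$ \emph{high} if $a_i\in\mathcal S$ and \emph{low} if $a_i+1\in\mathcal S$. By parity, no entry is both. Call $a$ \emph{good} if it has at least $\sigma$ high entries, at least $\sigma$ low entries, and no two entries differing by at most $1$.

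We first show that $a$ is good with high probability. By Lemma~\ref{lem:model}(b) and (c), the last condition fails with probability $O(k^3\log n/n)$. For the other two, put $\theta=n/(n+k)$, and let $G_1,\dots,G_k$ be independent with $\Pr(G_i=x)=(1-\theta)\theta^x$ for $x\ge0$. Conditioned on having sum $n$, they are distributed as $a$. The conditioning event has probability
\[
\frac k{n+k}\binom{n+k}k(1-\theta)^k\theta^n\ge\frac k{(n+k)(n+k+1)}\ge n^{-3},
\]
because $k$ is the mode of the binomial distribution with parameters $n+k$ and $1-\theta$.

Each value $x\le n/k$ has probability at least $k/(2en)$. So $G_i$ is high with probability at least
\[
\frac k{2en}\Psi\Bigl(\frac n{2k},y\Bigr)\ge L^{-1/\sqrt2-o(1)},
\]
and the same bound holds for being low. The expected number of entries of each kind is thus at least $L^{1/\sqrt2+\varepsilon-o(1)}\ge2\sigma$. By Chernoff's inequality, there are fewer than $\sigma$ of one kind with probability at most $2e^{-\sigma/4}=o(n^{-3})$. Hence $a$ is good with high probability.

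Let $\bar a$ be obtained by subtracting $1$ from each high entry. If $a$ is good, with $i$ high and $j$ low entries, then $\binom{i+j}i\ge2^\sigma$ vectors with sum $n$ have the same reduction $\bar a$. Moreover, the entries of $\bar a$ are distinct, so it has $k!$ rearrangements. The reductions of good vectors therefore give at most $K/(k!\,2^\sigma)$ multisets.

The quotient $a!/\bar a!$ is $y$-smooth and at most $n^k$, so it takes at most $(1+k\log_2n)^y\le n^y$ values. By Lemma~\ref{lem:model}(a),
\[
M_k(n)\le o(p_k(n))+n^y2^{-\sigma}K/k!=o(p_k(n)).\qedhere
\]
\end{proof}

\section{Non-coincidence of multinomial coefficients with few parts}\label{S3}

This section proves that the exponent $\sqrt2$ in Theorem~\ref{thm:above} cannot be lowered.

\begin{thm}\label{thm:below}
Fix $\varepsilon>0$. Uniformly for $k\le L^{\sqrt2-\varepsilon}$, all but $o(p_k(n))$ partitions of $n$ into at most $k$ parts have a multinomial coefficient shared by no other such partition. In particular, $M_k(n)\sim p_k(n)$.
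\end{thm}

For $k\le2$ there are no coincidences, since $\binom nj$ is strictly increasing for $j\le n/2$. So assume that $3\le k\le L^{\sqrt2-\varepsilon}$. Then $k\le L^{3/2}$ and $m=n^{1+o(1)}$. Call $a$ \emph{typical} if
\[
n/L^4\le a_i\le m\qquad\text{for every }i.
\]
By Lemma~\ref{lem:model}, $a$ is typical with high probability.

A \emph{rival} of $a$ is a vector $b\ne a$ of $k$ nonnegative integers such that $b!=a!$ and such that $a_i>a_j$ implies $b_i\ge b_j$. Put $\Delta(b)=\max_i|a_i-b_i|$. Any other partition with at most $k$ parts and the same multinomial coefficient yields a rival, after padding and reordering. It therefore suffices to show that, with high probability, $a$ has no rival.

Say that a prime \emph{meets $j$ within $H$} if it divides an integer in $[a_j-H,a_j+H]$. A prime is \emph{$H$-private for $i$} if it meets no $j\ne i$ within $H$. We shall repeatedly use the following observation:
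\begin{equation}\label{eq:private}
\begin{gathered}
\text{if $|a_j-b_j|\le H$ and $P$ does not meet $j$ within $H$,}\\
\text{then }v_P(a_j!)=v_P(b_j!).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:private}
Let $1\le H\le z\le m$. Suppose that a prime $P(x)>z$ has been assigned to some of the integers $x\in[1,m]$. The probability that $a$ is typical and, for some $i$, the prime $P(a_i)$ is defined but not $H$-private for $i$ is $O(k^2H\log^2n/z)$.
\end{lem}

\begin{proof}
For each $x$, at most $(2H+1)(2m/z+1)\ll mH/z$ integers in $[1,m]$ lie within $H$ of a multiple of $P(x)$. Apply Lemma~\ref{lem:model}(b) with $r=2<k$ to each pair of coordinates.
\end{proof}

We bound $\Delta(b)$ in stages. The first stage uses primes in short intervals, through the following theorem of Heath-Brown.

\begin{lem}[\cite{HB}]\label{lem:HB}
For every $\delta>0$, we have $\sum_{p\le X}(p^+-p)^2\ll_\delta X^{23/18+\delta}$.
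\end{lem}

\begin{lem}\label{lem:stage1}
With high probability, every rival $b$ satisfies $\Delta(b)\le n^{1/3}$.
\end{lem}

\begin{proof}
Put $H=n^{1/3}$. By Lemma~\ref{lem:HB}, the gaps $[p,p^+)$ of length greater than $H$ contain $O(m^{23/18+1/100}/H)=O(mn^{-1/25})$ integers up to $m$. By Lemma~\ref{lem:model}(b), with high probability no $a_i$ lies in such a gap. We then have consecutive primes
\[
P_i\le a_i<P_i^+,\qquad P_i^+-P_i\le H.
\]
For typical $a$, these primes exceed $n^{9/10}$. By Lemma~\ref{lem:private}, with high probability both are $H$-private for $i$, for every $i$.

Assume all this, and let $b$ be a rival. Relabel the coordinates so that both $a$ and $b$ are nonincreasing. Suppose inductively that $|a_j-b_j|\le H$ for all $j<i$. By \eqref{eq:private}, the products $\prod_{j\ge i}a_j!$ and $\prod_{j\ge i}b_j!$ have the same valuations at $P_i$ and at $P_i^+$. The first product is divisible by $P_i$ and not by $P_i^+$. Hence so is the second, which means that $P_i\le b_i<P_i^+$. Thus $|a_i-b_i|\le H$.
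\end{proof}

Shorter blocks are not known to contain primes, so we use large prime factors instead. The next lemma combines the classical Chebyshev--Sylvester comparison of logarithms with a moment estimate.

\begin{lem}\label{lem:runs}
Fix an even integer $t\ge2$. Let $h$ be an integer with $2\le h\le z$, and suppose that $z^t\le m^{4/5}$. The number of integers $x\in[m^{9/10},m]$ for which $(x+1)\cdots(x+h)$ is $z$-smooth is
\[
O_t\bigl(m\,(h^{-t/2}+hz^{-1/3}+m^{-1/5})\bigr).
\]
\end{lem}

\begin{proof}
Discard those $x$ for which some $x+j$, $1\le j\le h$, is divisible by $d^2$ with $d>z^{1/3}$. There are $O(mhz^{-1/3})$ of them. For any remaining $x$ with a $z$-smooth product, every prime power dividing any $x+j$ is at most $z$.

Let $\Lambda$ be the von Mangoldt function, and let $N_q(x)$ count the multiples of $q$ among $x+1,\dots,x+h$. Define
\[
Z(x)=\sum_{q\le z}\Lambda(q)\Bigl(N_q(x)-\frac hq\Bigr).
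\]
For the remaining $x$, Mertens' estimate and $z\le m^{2/5}$ give
\begin{equation}\label{eq:large}
Z(x)=\sum_{j=1}^h\log(x+j)-h\log z+O(h)\ge\tfrac13h\log m
\end{equation}
when $m$ is large.

Let $X$ be uniform modulo the least common multiple of the integers up to $z$. Write $N_q(x)-h/q=\sum_{j\le h}(\mathbf 1_{q\mid x+j}-1/q)$ and expand $Z(x)^t$. Each term is a constant multiple of the indicator of a residue class or of the empty set. The coefficients have total absolute value at most $\bigl(2h\sum_{q\le z}\Lambda(q)\bigr)^t\ll_t(hz)^t$. The frequency of a residue class in $[1,m]$ differs from its density by at most $1/m$, so
\[
\frac1m\sum_{x=1}^mZ(x)^t=\mathbb E\,Z(X)^t+O_t\bigl((hz)^t/m\bigr).
\]

Write $Z(X)=\sum_{p\le z}Z_p$, where $Z_p$ collects the terms in which $q$ is a power of $p$. By the Chinese remainder theorem, the $Z_p$ are independent. They have mean zero and satisfy
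\[
|Z_p|\le\log z,\qquad \mathbb E|Z_p|\le\frac{2h\log p}{p-1}.
\]
Therefore $\sum_p\mathbb EZ_p^2\ll h\log^2z$. In the expansion of $\mathbb E\,Z(X)^t$, only products in which each prime occurs at least twice survive. Those involving $s\le t/2$ primes contribute $O_t(h^s\log^tz)$. Hence $\mathbb E\,Z(X)^t\ll_th^{t/2}\log^tz$.

By Markov's inequality, \eqref{eq:large} holds for $O_t(mh^{-t/2}+z^t)$ integers $x\le m$. Since $z^t\le m^{4/5}$, the lemma follows.
\end{proof}

For the rest of the section, put $\eta=\min\{\varepsilon/6,1/30\}$ and $H_0=\lceil L^\eta\rceil$.

\begin{lem}\label{lem:stage2}
With high probability, every rival $b$ satisfies $\Delta(b)\le H_0$.
\end{lem}

\begin{proof}
Suppose that $\Delta(b)\le H$, and that for every $i$ each of the blocks $(a_i-h,a_i]$ and $(a_i,a_i+h]$ contains a multiple of a prime that is $H$-private for $i$. Then $\Delta(b)<h$. Indeed, if $|a_i-b_i|\ge h$, one of these primes has different valuations in $a_i!$ and $b_i!$. By \eqref{eq:private}, it has equal valuations in $a_j!$ and $b_j!$ for each $j\ne i$. This contradicts $a!=b!$.

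Starting from Lemma~\ref{lem:stage1}, we apply this observation twice, with the following parameters:
\[
\begin{array}{c|cccc}
&H&h&z&t\\\hline
\text{first step}&n^{1/3}&\lceil L^2\rceil&m^{2/5}&2\\
\text{second step}&\lceil L^2\rceil&H_0&L^9&2\lceil2/\eta\rceil
\end{array}
\]
In each step, Lemma~\ref{lem:runs} shows that only $O_\eta(mL^{-2})$ values of $a_i$ in the typical range give a block with $z$-smooth product. Since $kL^{-2}\log n\to0$, with high probability all $2k$ blocks have a prime factor greater than $z$. Assign to each block its largest prime factor. In each step $k^2H\log^2n/z\to0$, so by Lemma~\ref{lem:private} these primes are $H$-private with high probability.
\end{proof}

It remains to exclude rivals very close to $a$. A \emph{closed family} consists of a nonempty set $R\subseteq\{1,\dots,k\}$ and numbers $x_i\in\{a_i,a_i+1\}$, $i\in R$, with the following property: every prime factor of every $x_i$ meets some $j\in R\setminus\{i\}$ within $H_0$.

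\begin{lem}\label{lem:closed}
With high probability, there is no closed family.
\end{lem}

\begin{proof}
We consider only typical $a$, and treat small and large $k$ separately.

\medskip\noindent\textbf{Case 1:} $k\le L^{1/4}$.

By Lemma~\ref{lem:CEP}, $\Psi(m+1,L)=mL^{-1/2+o(1)}$. By Lemma~\ref{lem:model}(b), with high probability the largest prime factors of all the numbers $a_i$ and $a_i+1$ exceed $L$. As $k^2H_0\log^2n/L\to0$, Lemma~\ref{lem:private} shows that with high probability each of these primes is $H_0$-private for its index. Then no closed family exists.

\medskip\noindent\textbf{Case 2:} $k>L^{1/4}$.

We use Rankin's trick. Fix a set $R$ of size $r=L^c$, and fix the differences $x_i-a_i\in\{0,1\}$. Define $\gamma$, $y$ and $\tau$ by
\[
\gamma=\max\{c,\tfrac14\}+3\eta,\qquad y=L^\gamma,\qquad y^\tau=\sqrt{\log n}.
\]
Then $1/4\le\gamma\le2$, $\tau\to0$, and $n^\tau=L^{1/(2\gamma)}$. All estimates below are uniform in $r$. The number of primes meeting some index of $R$ within $H_0$ is at most
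\[
r(2H_0+1)\log_2(2m)\le yL^{-\eta}.
\]

For a set $\mathcal Q$ of at most $yL^{-\eta}$ primes, let $f_{\mathcal Q}$ be the completely multiplicative function with
\[
f_{\mathcal Q}(p)=
\begin{cases}
p^\tau,&p\le y,\\
p^{2\tau},&p>y\text{ and }p\in\mathcal Q,\\
1,&\text{otherwise}.
\end{cases}
\]
Write $f=f_{\mathcal Q}$ as $f(x)=\sum_{d\mid x}g(d)$. The function $g$ is multiplicative and nonnegative, so
\[
\sum_{x\le m+1}f(x)\le(m+1)\sum_d\frac{g(d)}d=(m+1)\prod_p\Bigl(1+\frac{f(p)-1}{p-f(p)}\Bigr).
\]
Here $p-f(p)\gg p$. By convexity, $p^\tau-1\le y^\tau\log p/\log y$ for $p\le y$. Consequently,
\[
\sum_p\frac{f(p)-1}p\le\frac{y^\tau}{\log y}\sum_{p\le y}\frac{\log p}p+|\mathcal Q|\,y^{2\tau-1}\ll\sqrt{\log n}=o(\log L).
\]
Thus, uniformly in $\mathcal Q$,
\begin{equation}\label{eq:mean}
\sum_{x\le m+1}f_{\mathcal Q}(x)\le mL^{o(1)}.
\end{equation}

For $i\in R$, let $\mathcal Q_i$ be the set of primes meeting, within $H_0$, some $j\in R$ with $j<i$. Define $\mathcal Q_i'$ in the same way with $j>i$. Put
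\[
F=\prod_{i\in R}f_{\mathcal Q_i}(x_i),\qquad F'=\prod_{i\in R}f_{\mathcal Q_i'}(x_i).
\]
These are functions of $(a_i)_{i\in R}$. Sum $F$ over all integer tuples in $[n/L^4,m]^r$, starting with the coordinate of largest index. Since $\mathcal Q_i$ depends only on earlier coordinates, \eqref{eq:mean} bounds the sum by $(mL^{o(1)})^r$. Summing in the opposite order gives the same bound for $F'$.

If the family is closed, every prime factor of $x_i$ belongs to $\mathcal Q_i\cup\mathcal Q_i'$. Hence $f_{\mathcal Q_i}(x_i)f_{\mathcal Q_i'}(x_i)\ge x_i^{2\tau}$, and
\[
\max\{F,F'\}\ge\prod_{i\in R}x_i^\tau\ge(n/L^4)^{\tau r}=\bigl(L^{1/(2\gamma)-o(1)}\bigr)^r.
\]
It follows that at most $\bigl(mL^{-1/(2\gamma)+o(1)}\bigr)^r$ tuples give a closed family.

Now apply Lemma~\ref{lem:model}(b). The extra factor $n$ arises only when $r=k>L^{1/4}$, and then $n^{1/r}=1+o(1)$. There are at most $(2ek/r)^r$ choices for $R$ and the differences $x_i-a_i$. So the probability that $a$ is typical and has a closed family of size $r$ is at most
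\[
\bigl(L^{\sqrt2-\varepsilon-c-1/(2\gamma)+o(1)}\bigr)^r.
\]
If $c\ge1/4$, then
\[
c+\frac1{2\gamma}=\gamma+\frac1{2\gamma}-3\eta\ge\sqrt2-\frac\varepsilon2.
\]
If $c<1/4$, then $\gamma\le7/20$ and $1/(2\gamma)>\sqrt2$. In either case, the probability is at most $L^{-\varepsilon r/3}$ for large $n$. The sum over $r\ge1$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
With high probability, $a$ is typical and the conclusions of Lemmas~\ref{lem:stage2} and~\ref{lem:closed} hold. Suppose that such a vector $a$ has a rival $b$. Let $R=\{i:a_i\ne b_i\}$. For $i\in R$, put $x_i=a_i$ if $b_i<a_i$, and $x_i=a_i+1$ if $b_i>a_i$.

A prime $P$ dividing $x_i$ has different valuations in $a_i!$ and $b_i!$. Since $a!=b!$, it also has different valuations in $a_j!$ and $b_j!$ for some $j\in R\setminus\{i\}$. By \eqref{eq:private}, it meets $j$ within $H_0$. We have produced a closed family, a contradiction.

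Hence $a$ has no rival with high probability, and Lemma~\ref{lem:model}(a) gives the theorem.
\end{proof}

\begin{cor}
For every fixed $k$, we have $M_k(n)/p_k(n)\to1$ as $n\to\infty$. In particular, $C_k>0$.
\end{cor}

\section{Conjugacy class sizes of symmetric groups}\label{S4}

Multinomial coefficients are the indices of the Young subgroups of $S_n$. We end with the same counting problem for the indices of centralizers. If $\lambda$ has $m_j$ parts equal to $j$, then the class of cycle type $\lambda$ has size $n!/z_\lambda$, where
\[
z_\lambda=\prod_i\lambda_i\cdot\prod_jm_j!.
\]
For symmetric groups, the conjecture of Craven \cite[Conjecture 3.4]{Craven} says that $p(n)/\cs(n)\to\infty$. In this problem, partitions into primes give the correct constant.

\begin{thm}\label{thm:cs}
As $n\to\infty$,
\[
\log\cs(n)\sim\frac{2\pi}{\sqrt3}\sqrt{\frac n{\log n}}.
\]
Hence the average multiplicity $p(n)/\cs(n)$ of a class size of $S_n$ is $p(n)^{1-o(1)}$.
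\end{thm}

\begin{proof}
Let $\mu=\mu(\lambda)$ be the partition formed by the nonzero multiplicities $m_j$, in nonincreasing order. Let $E(n)$ be the number of partitions $\mu$ that arise from partitions of $n$. If $\mu_d\ge d$, then $d$ distinct parts of $\lambda$ each occur at least $d$ times, so $n\ge d^3/2$. Thus $\mu$ is determined by the first $\lfloor(2n)^{1/3}\rfloor$ rows and columns of its Young diagram, and
\[
\log E(n)\le2(2n)^{1/3}\log(n+1)=o\bigl(\sqrt{n/\log n}\bigr).
\]

The number $z_\lambda$ is determined by $\mu$ and $\prod_i\lambda_i$. The prime factors of this product, counted with multiplicity, have sum at most $n$. Conversely, a partition $\lambda$ into primes is recovered by factoring $z_\lambda/\mu!$. Therefore
\[
\frac{\pP(n)}{E(n)}\le\cs(n)\le E(n)\sum_{j=0}^n\pP(j),
\]
and the theorem follows from \eqref{eq:HR}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKZ} G. E. Andrews, A. Knopfmacher and B. Zimmermann, On the number of distinct multinomial coefficients, \emph{J. Number Theory} 118 (2006), 15--30; arXiv:math/0509470.
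\bibitem{BBM} P. Balister, B. Bollob\'as and R. Morris, The sharp threshold for making squares, \emph{Ann. of Math.} 188 (2018), 49--143.
\bibitem{CEP} E. R. Canfield, P. Erd\H os and C. Pomerance, On a problem of Oppenheim concerning ``factorisatio numerorum'', \emph{J. Number Theory} 17 (1983), 1--28.
\bibitem{CKW} S. Cao, S. Kitaev and Y. Wu, Wilf equivalence for length-three patterns and flat POPs, and a conjecture of Qiu and Remmel, arXiv:2608.18461.
\bibitem{Craven} D. A. Craven, On the irreducible character degrees of symmetric groups and their multiplicities, arXiv:2410.01726.
\bibitem{CGPT} E. Croot, A. Granville, R. Pemantle and P. Tetali, On sharp transitions in making squares, \emph{Ann. of Math.} 175 (2012), 1507--1550.
\bibitem{DDRV} J.-M. De Koninck, N. Doyon, A. A. B. Razafindrasoanaivolala and W. Verreault, Bounds for the counting function of the Jordan--P\'olya numbers, \emph{Arch. Math. (Brno)} 56 (2020), 141--152.
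\bibitem{EL} P. Erd\H os and J. Lehner, The distribution of the number of summands in the partitions of a positive integer, \emph{Duke Math. J.} 8 (1941), 335--345.
\bibitem{HR} G. H. Hardy and S. Ramanujan, Asymptotic formulae for the distribution of integers of various types, \emph{Proc. London Math. Soc.} (2) 16 (1917), 112--132.
\bibitem{HB} D. R. Heath-Brown, The differences between consecutive primes, III, \emph{J. London Math. Soc.} (2) 20 (1979), 177--178.
\bibitem{Pom} C. Pomerance, Multiplicative independence for random integers, in \emph{Analytic Number Theory, Vol. 2}, Progr. Math. 139, Birkh\"auser, 1996, 703--711.
\end{thebibliography}
\end{document}
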